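\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Weighted regularity for Coulomb eigenfunctions]
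{The range of weights in the regularity theorem for Coulomb eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammann, Carvalho and Nistor showed that the eigenfunctions of $N$-body
Coulomb Hamiltonians lie in the weighted Sobolev spaces
$\cK^m_a(\RR^{3N},r_S)$ for $a\le0$, and conjectured the range $a<3/2$.
Their weight vanishes at infinity along the collision planes, and the
conjecture has remained open at threshold energies. We prove it, at all
energies, for coupling constants outside an explicit finite union of
hyperplanes, and for all $N$-electron atoms and ions of nuclear charge
$Z\ne N-1$. For $Z=N-1$ the range always contains positive $a$, and it can
end below $3/2$ only at an exponent determined by the dipole operator of the
neutral atom. In full generality the conjecture is false: for every $a>0$
there are constant couplings with an eigenfunction outside $\cK^0_a$.
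\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the weights for which the eigenfunctions of a Coulomb Hamiltonian
$\cH:=-\Delta+V$ belong to the Babu\v{s}ka--Kondratiev spaces of \cite{ACN}.
To be specific, put $x_0:=0$ and let
\begin{equation}\label{eq.V}
 V(x)=\sum_{0\le i<j\le N}\frac{c_{ij}}{|x_i-x_j|},\qquad
 x=(x_1,\ldots,x_N)\in\RR^{3N},
\end{equation}
with real constants $c_{ij}=c_{ji}$. The \emph{atom} of nuclear charge $Z>0$
is the case $c_{0j}=-Z$ and $c_{ij}=1$ for $1\le i<j$. An eigenfunction is a
non-zero $u\in L^2(\RR^{3N})$ with $\cH u=Eu$ as distributions. Then $u\in
H^2$ by Kato's self-adjointness theorem, and $E<0$ by the virial theorem
\cite{RS}. We impose no permutation symmetry, so all spin components of
fermionic states are included.

Let $S$ be a union of collision planes $\{x_i=x_j\}$ that contains all those
with $c_{ij}\ne0$. The spaces in question are
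\[
 \cK^m_a=\cK^m_a(\RR^{3N},r_S):=\{u\mid r_S^{|\alpha|-a}\pa^\alpha u\in
 L^2(\RR^{3N}\smallsetminus S),\ |\alpha|\le m\},
\]
where $r_S$ is the smoothed distance to $S$ in a metric on the ball
compactification of $\RR^{3N}$. With $\ang x:=(1+|x|^2)^{1/2}$, this means
\begin{equation}\label{eq.rS}
 r_S(x)\asymp \dist(x,S)/\ang x .
\end{equation}
The main theorem of \cite{ACN} is that $u\in\cK^m_a$ for all $m$ and all
$a\le0$. For one electron it is shown there that all $a<3/2$ are allowed, and
the same is conjectured for every $N$.

Fournais and S\o rensen \cite{FS} proved the analogue of the conjecture in
which $r_S$ is replaced by $\delta_S:=\min\{\dist(\cdot,S),1\}$. Ammann,
Mougel and Nistor \cite{AMN} treated much more general potentials with the
weight $\delta_S$ and $a=0$. The local question is thus settled. However, by
\eqref{eq.rS} the conjecture also asserts decay at infinity. It follows from
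\cite{FS} when $u$ decays exponentially, which is the case if $E$ is not a
threshold, by Froese and Herbst \cite{FH2}. At thresholds less is known.
Ground states at a repulsive ionization threshold are studied in
\cite{Gridnev,HJL}, and the moments of one-body threshold states in
\cite{Jex}. Closest to the present paper is the work of Skibsted and Wang
\cite{SW}, who prove Rellich type theorems at two-cluster thresholds,
including embedded ones. We need thresholds with any number of clusters.

A \emph{channel} of energy $E$ is a partition of $\{0,\ldots,N\}$ into at
least two clusters for which $E$ is an eigenvalue of the internal Hamiltonian
of the clusters. We call it \emph{charged} if
\[
 c_{AB}:=\sum_{i\in A,\,j\in B}c_{ij}\ne0
\]
for any two of its clusters $A\neq B$. Our first main result
(Theorem~\ref{thm.main}) is that, if all channels of energy $E$ are charged,
then $E$ has finite multiplicity and, for some $\ep>0$,
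\begin{equation}\label{eq.main}
 e^{\ep\ang x^{1/4}}r_S^{|\alpha|-a}\pa^\alpha u\in L^2
 \qquad\text{for all }\alpha\text{ and all }a<3/2 .
\end{equation}
So the conjecture holds at every energy when the couplings avoid the finitely
many hyperplanes $c_{AB}=0$. The bound $3/2$ is optimal.

Atoms lie on these hyperplanes when $Z\in\{1,\ldots,N-1\}$. We show
nevertheless (Theorem~\ref{thm.atoms}) that \eqref{eq.main} holds for
\emph{every eigenfunction of every atom}, unless $Z=N-1$ and $E$ is an
eigenvalue of the neutral atom. In that case $u\in\cK^m_a$ for
$a<\min\{\nu-1,3/2\}$ and $u\notin\cK^0_a$ for $a\ge\nu-1$. Here either
$\nu=\infty$, or $\nu>1$ and $\nu^2-1/4$ is an eigenvalue of an explicit
operator on $S^2$ (Theorem~\ref{thm.neutral}). In particular, the range
$a\le0$ is never optimal for an atom.

Finally, the conjecture as stated in \cite{ACN} is false. For each $a>0$ we
construct constants $c_{ij}$ and an eigenfunction $u\notin\cK^0_a$
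(Theorem~\ref{thm.counter}). Thus $a\le0$ is exactly the range that is valid
for all potentials \eqref{eq.V}.

Some questions are left open. Our positive results are for constant
couplings, whereas \cite{ACN} also allows certain variable ones. Apart from
atoms, they do not cover uncharged channels with three or more clusters. We
do not decide whether an actual singly negative ion has an eigenfunction with
$\nu<5/2$; our counterexample is not an atom. The exponent $1/4$ in
\eqref{eq.main} is not claimed to be optimal; for the ground states in
\cite{HJL} one has the exponent $1/2$.

The proofs are based on the form $\cE(v)=\|\nabla v\|^2+E\|v\|^2$, which is
the virial $-2\Delta+V$ minus $\cH-E$. Combining the virial with the energy
is familiar from the one-body theory at zero energy \cite{FSk}. The form
$\cE$ contains no potential and vanishes on bound states of energy $E$. In a
channel it therefore reduces to the kinetic energy between the clusters. A
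non-zero Coulomb force keeps this energy above a multiple of $|x|^{-3/2}$,
while the errors are of order $|x|^{-2}$. We make this precise by an
induction over subsystems, and then deduce decay by the weighted commutator
method of \cite{FH2}. The partitions of unity and the convex function that we
use are modeled on those of Graf \cite{Graf} and Yafaev \cite{Yafaev}.

The paper is arranged as follows. Section~\ref{sec.geom} describes thin tubes
around the collision planes and proves an uncertainty principle.
Section~\ref{sec.virial} carries out the induction.
Section~\ref{sec.reg} contains the regularity theorems, and
Section~\ref{sec.counter} the counterexample.

\section{Cluster structure of the collision planes}\label{sec.geom}

\subsection{Overview}
This section provides the geometric input for Section~\ref{sec.virial}. An
energy $E<0$ is fixed from now on. The constants $c,C>0$ may depend on $V$,
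$E$ and other fixed data, but not on the functions being estimated, on the
spectral parameter $\lambda$, or on the scales $\ell$ and $R$. We write
$\|\cdot\|$ and $\|\cdot\|_\Omega$ for $L^2$-norms, and
\[
 L^2_t:=\ang x^{-t}L^2,\qquad H^k_t:=\ang x^{-t}H^k,\qquad
 H^2_\infty:=\textstyle\bigcap_tH^2_t .
\]
Since $V$ is infinitesimally $\Delta$-bounded, interior $H^2$-estimates for
$\cH-E$ hold uniformly on unit balls. In particular, an eigenfunction in
$L^2_t$ is in $H^2_t$.

\subsection{Partitions and subsystems}
For a partition $\sigma$ of $\{0,\ldots,N\}$, let $X_\sigma\subset\RR^{3N}$
be the subspace on which $x_i=x_j$ whenever $i,j$ are in the same cluster.
Let $X^\sigma$ be its orthogonal complement, $x^\sigma$ the projection of $x$
to $X^\sigma$, and $\rk\sigma:=\frac13\dim X^\sigma$. Then $|x^\sigma|$ is
comparable to the largest distance within a cluster. We write $\sigma\le\tau$
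if $\sigma$ refines $\tau$. The join of two partitions satisfies
\begin{equation}\label{eq.join}
 |x^{\sigma\vee\tau}|\le C(|x^\sigma|+|x^\tau|).
\end{equation}
Let $V^\sigma$ be the sum of the terms of \eqref{eq.V} with $i,j$ in the same
cluster, and let $\cH^\sigma:=-\Delta+V^\sigma$ on $L^2(X^\sigma)$. We put
$\cN^\sigma:=\ker(\cH^\sigma-E)$ and denote by $\Pi^\sigma$ the orthogonal
projection onto $\cN^\sigma$. For the partition of rank $0$ we have
$\cH^\sigma=0$ on $\mathbb C$, so $\cN^\sigma=0$.

Until the end of Section~\ref{sec.virial} we work on $X^\pi$, for a partition
$\pi$ of rank $n\ge1$. All other partitions refine $\pi$, and we write
$\cH=\cH^\pi$ and $r=|x|$. For $\sigma<\pi$ we split
\[
 x=(z,y)\in X^\sigma\oplus Y_\sigma,\qquad Y_\sigma:=X^\pi\cap X_\sigma .
\]
A point $y\in Y_\sigma$ assigns a position $y_A\in\RR^3$ to each cluster $A$
of $\sigma$. A \emph{pair} of $\sigma$ consists of two distinct clusters of
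$\sigma$ that lie in the same cluster of $\pi$. Taking the sum and the
minimum over all pairs, we set
\[
 I(y):=\sum\frac{c_{AB}}{|y_A-y_B|},\qquad L(y):=\min|y_A-y_B| .
\]

\begin{defn}
A partition $\sigma<\pi$ is a \emph{channel} if $\cN^\sigma\ne0$. It is
\emph{$K$-charged at} $y\in Y_\sigma$ if it has a pair with $c_{AB}\ne0$ and
$|y_A-y_B|\le KL(y)$. The partition $\pi$ is \emph{admissible} if
$c_{AB}\ne0$ for every pair of every channel $\sigma<\pi$.
\end{defn}

Refinements of an admissible partition are admissible, and its channels are
$1$-charged at every point.

\subsection{Thin tubes}
For $0\le k<n$ let $d_k(x):=\min\{|x^\tau|\mid\rk\tau=k+1\}$. Then
$d_0\le\cdots\le d_{n-1}=r$, and $|x^\tau|\ge d_k(x)$ whenever $\rk\tau>k$.
For $\sigma$ of rank $k$ we define the tube
\[
 U_\sigma(\ell):=\{x\mid |z|\le2\ell,\ d_k(x)\ge\ell^4\}.
\]

\begin{lemma}\label{lem.tubes}
For large $\ell$, the following hold on $U_\sigma(\ell)$.
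\begin{enumerate}[\rm(i)]
\item $|x^\tau|\ge c\,d_k(x)$ for all $\tau\not\le\sigma$. In particular,
distinct tubes of the same rank are disjoint.
\item $L(y)\asymp d_k(x)$.
\item $|V^\pi-V^\sigma-I(y)|\le C\ell L(y)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau\not\le\sigma$, then $\rk(\sigma\vee\tau)>k$, and (i) follows from
\eqref{eq.join}. For a pair $A,B$ and $i\in A$, $j\in B$, we have
$x_i-x_j=y_A-y_B+O(\ell)$. Applying (i) to the partition whose only
non-trivial cluster is $\{i,j\}$ gives $L\ge cd_k$. Conversely, a partition
of rank $k+1$ has a cluster that meets two clusters of $\sigma$, so $d_k\ge
cL$. Part (iii) follows from the mean value theorem.
\end{proof}

\subsection{An uncertainty principle}
The force $\nabla I$ may vanish at some configurations of the clusters. The
Hessian of $I$ does not, and this will be enough.

\begin{lemma}\label{lem.unc}
Let $g\in H^2(Y_\sigma)$ have compact support. Assume that on this support
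$\sigma$ is $K$-charged and $L$ is larger than a suitable constant. Then, for
all $\eta\in\RR$,
\[
 \|L^{-3/4}g\|^2\le C\|\nabla g\|^2+C\|L^{3/4}(-\Delta+I-\eta)g\|^2 ,
\]
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Regard $I$ as a function of independent variables $y_A\in\RR^3$. It is
invariant under translations of each cluster of $\pi$, and $Y_\sigma$ is a
complement to the space of these translations. For a pair $A,B$ we have
$\pa_{y_A}\pa_{y_B}I=-c_{AB}(\nabla^2|\cdot|^{-1})(y_A-y_B)$. Hence the
Hessian of $I$ on $Y_\sigma$ satisfies $|\nabla^2I|\ge cL^{-3}$ on the
support of $g$. Also $|\nabla^3I|\le CL^{-4}$ everywhere.

Let $y_0$ be in the support of $g$ and $h:=L(y_0)^{3/4}$. On the unit ball
$B$ consider $U(s):=h^2(I(y_0+hs)-\eta)$, and let $P$ be its Taylor
polynomial of degree two at $0$. Then $\|P\|_B\ge c$ and $|U-P|\le
CL(y_0)^{-1/4}$. Fix $0\le\chi\in C_c^\infty(B)$, $\chi\neq0$, and put
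$\psi:=\chi P/\|P\|_B$. Then $\psi$ is bounded in $C^1$, and $\int U\psi\ge
c\|P\|_B$. For $f\in H^2(B)$ with mean value $f_B$,
\[
 f_B\int U\psi=\int\psi\,(-\Delta+U)f-\int\nabla\psi\cdot\nabla f
 -\int U\psi\,(f-f_B).
\]
Dividing by $\|P\|_B$ and using Poincar\'e's inequality, we get
\[
 \|f\|_B\le C\|\nabla f\|_B+C\|(-\Delta+U)f\|_B .
\]
For $f(s)=g(y_0+hs)$ this is the claimed inequality on the ball
$B(y_0,h)$, where $L\asymp L(y_0)$. We sum over a covering of the support of
$g$ by such balls with bounded overlap.
\end{proof}

\section{Virial estimates at infinity}\label{sec.virial}

\subsection{The virial form}
Let $\cE(v,w):=\ang{\nabla v,\nabla w}+E\ang{v,w}$ and $\cE(v):=\cE(v,v)$.
Let $\cA:=x\cdot\nabla+3n/2$ be the generator of dilations. Since $V$ is
homogeneous of degree $-1$, we have $[\cH,\cA]=-2\Delta+V$. Hence, for
$v,w\in H^2_\infty$,
\begin{equation}\label{eq.virial}
 \cE(v,w)=\ang{(\cH-E)v,\cA w}+\ang{\cA v,(\cH-E)w}-\ang{(\cH-E)v,w}.
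\end{equation}
For $\lambda\in\RR$ and a weight $\zeta$ we put
\begin{align*}
 Q(v)&:=\|\ang x^{-3/4}v\|^2+\|\ang x^{-1}x\cdot\nabla v\|^2,\\
 \cF_\zeta(v)&:=\|\zeta(\cH-\lambda)v\|^2+(\lambda-E)_+^2\|v\|^2 .
\end{align*}
A superscript $\sigma$ denotes the same objects on $X^\sigma$. The following
is the statement that we prove by induction.

\begin{defn}\label{def.tame}
A partition $\sigma$ is \emph{tame} if $\cN^\sigma$ is a finite dimensional
subspace of $H^2_\infty(X^\sigma)$ and
\begin{equation}\label{eq.tame}
 c\,Q^\sigma(w)\le\cE^\sigma(w)+C\cF^\sigma_{\ang z^{3/4}}(w)
\end{equation}
for all $\lambda\in\RR$ and all $w\in H^2_\infty(X^\sigma)$ orthogonal to
$\cN^\sigma$.
\end{defn}

The partition of rank $0$ is tame, because $\lambda^2+(\lambda-E)_+^2\ge
E^2/4$.

\subsection{Estimates in a tube}
To control localization errors we need the radial derivatives
$\pa_\tau:=|x^\tau|^{-1}x^\tau\cdot\nabla$ on the sets
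\[
 G_\tau:=\{x\mid |x^{\tau'}|\ge|x^\tau|\text{ for all }\tau'\not\le\tau\}.
\]
Note that $G_\pi=X^\pi$ and $\pa_\pi=\pa_r$. For $0\le k<n$ let
\[
 Q_k(v):=\|d_k^{-3/4}v\|^2+\sum_{\rk\tau>k}\|\pa_\tau v\|^2_{G_\tau}.
\]
For $\sigma<\pi$ and a scale $\ell$, let $T_\sigma:=\{\ell\le|z|\le2\ell\}$
and
\[
 \cT_\sigma(v):=\ell^{-3/2}\|v\|_{T_\sigma}^2+\|\pa_\sigma v\|^2_{T_\sigma}.
\]
We fix $p:=4^n+1$.

\begin{lemma}\label{lem.tube}
Let $\sigma<\pi$ be tame of rank $k$, and let $\zeta:=\ang
z^{3/4}+L^{3/4}\ang z^{-p}$. For large $\ell$, all $\lambda\in\RR$, and all
$v\in H^2$ supported in $U_\sigma(\ell)\cap\{r\le\ell^p\}$,
\[
 c\bigl(Q_k(v)+\cT_\sigma(v)\bigr)\le\cE(v)+C\cF_\zeta(v)
 +C\|L^{-3/4}\Pi^\sigma v\|^2 .
\]
The last term can be omitted if $\sigma$ is $K$-charged at $y$ for all
$(z,y)$ in the support of $v$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi^\sigma$, acting in the variable $z$, and let $g:=\Pi v$ and
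$w:=v-g$. All these functions are supported where $L\ge c\ell^4$. We set $I$
equal to $0$ outside this region and put
\[
 T:=-\Delta_y+I,\qquad h:=(\cH^\sigma+T-\lambda)v .
\]
Then $T$ is self-adjoint and commutes with all operators acting in $z$, and
\begin{equation}\label{eq.g}
 (T+E-\lambda)g=\Pi h .
\end{equation}
By \eqref{eq.virial}, $\cE^\sigma(g)=0$. With $\cE^\sigma$ and $Q^\sigma$
integrated over $y$, we therefore have
\[
 \cE(v)=\|\nabla_yv\|^2+2\Re\cE^\sigma(g,v)+\cE^\sigma(w).
\]

\emph{The cross term.} By \eqref{eq.virial} and \eqref{eq.g},
\[
 \cE^\sigma(g,v)=\ang{\cA^\sigma g,\,h-(T+E-\lambda)v}
 =\ang{\cA^\sigma\Pi v,h}-\ang{\cA^\sigma\Pi h,v}.
\]
Since $\cN^\sigma\subset H^2_\infty$ is finite dimensional, the
Cauchy--Schwarz inequality in $z$ and then in $y$ gives
$|\cE^\sigma(g,v)|\le C\|L^{-3/4}v\|\,\|\zeta h\|$.

\emph{The term $\cE^\sigma(w)$.} We diagonalize $T$ by the spectral theorem.
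In the fiber where $T=s$ we apply \eqref{eq.tame} with $\lambda-s$ in place
of $\lambda$. Integration over the fibers yields
\[
 c\,Q^\sigma(w)\le\cE^\sigma(w)+C\|\ang z^{3/4}h\|^2
 +C(\lambda-E)_+^2\|v\|^2+C\|T_-v\|^2,
\]
where $T_-\ge0$ is the negative part of $T$. The function $f:=T_-v$ satisfies
$\ang{f,Tf}\le0$, so $\|\nabla_yf\|^2\le\|I\|_\infty\|f\|^2$. Since
$\|f\|^2=-\ang{\nabla_yf,\nabla_yv}-\ang{f,Iv}$, it follows that
\[
 \|T_-v\|\le\|I\|_\infty^{1/2}\|\nabla_yv\|+\|Iv\|
 \le C\ell^{-2}\bigl(\|\nabla_yv\|+\|L^{-3/4}v\|\bigr)
 +C\ell^{-1}\|L^{-3/4}v\|.
\]

\emph{Collecting terms.} Since $\ang z\le CL$ on the support of $v$,
\[
 \|L^{-3/4}v\|^2\le CQ^\sigma(w)+2\|L^{-3/4}g\|^2 .
\]
Put $\Sigma:=\|\nabla_yv\|^2+Q^\sigma(w)+\|L^{-3/4}v\|^2$. For large $\ell$,
the estimates above give
\begin{equation}\label{eq.Sigma}
 c\,\Sigma\le\cE(v)+C\|\zeta h\|^2+C(\lambda-E)_+^2\|v\|^2
 +C\|L^{-3/4}g\|^2 .
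\end{equation}
In the $K$-charged case, we apply Lemma~\ref{lem.unc} and \eqref{eq.g} to
the components of $g$ and obtain $\|L^{-3/4}g\|^2\le
C\|\nabla_yv\|^2+C\|\zeta h\|^2$. Using this before collecting terms, we get
\eqref{eq.Sigma} without its last term. Next, $\zeta\le CL^{3/4}$ on the
tube, so Lemma~\ref{lem.tubes}(iii) gives
\[
 \|\zeta(h-(\cH-\lambda)v)\|\le C\|\ell L^{-5/4}v\|
 \le C\ell^{-1}\|L^{-3/4}v\| .
\]
Hence $h$ may be replaced by $(\cH-\lambda)v$ in \eqref{eq.Sigma}.

It remains to bound $Q_k(v)+\cT_\sigma(v)$ by $C\Sigma$. Let $\rk\tau>k$ and
$x\in G_\tau\cap U_\sigma(\ell)$. Then $|x^\tau|\ge d_k>|z|$, which forces
$\sigma\le\tau$. Thus $|\pa_\tau v|\le|\nabla_yv|+CL^{-1}|z\cdot\nabla_zv|$.
Writing $v=g+w$, we find
\[
 \|L^{-1}z\cdot\nabla_zv\|^2\le CQ^\sigma(w)+C\|L^{-1}v\|^2,\qquad
 \cT_\sigma(v)\le CQ^\sigma(w)+C\ell^{-2p}\|v\|^2 .
\]
Since $L\le C\ell^p$ on the support of $v$, both are at most $C\Sigma$.
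\end{proof}

\subsection{Iterated localization}
We now remove the tubes one rank at a time, starting with the highest. The
cone $\Gamma$ and the set $\cZ$ below are needed only for uncharged channels.

\begin{prop}\label{prop.ext}
Let $\Gamma\subset X^\pi$ be a closed cone, $\cZ$ a set of tame partitions of
rank $n-1$, and $K\ge1$. Whenever $\sigma<\pi$ and $(z,y)\in\Gamma$ satisfy
$K|z|<L(y)$, assume that $\sigma$ is tame and that, if it is a channel not in
$\cZ$, it is $K$-charged at $y$. Then there is $R_0$ such that
\begin{equation}\label{eq.ext}
 c\,Q(v)\le\cE(v)+C\cF_{r^{3/4}}(v)+C\cP(v),\qquad
 \cP(v):=\sum_{\sigma\in\cZ}\|\ang y^{-3/4}\Pi^\sigma v\|^2,
\end{equation}
for all $\lambda\in\RR$ and all $v\in H^2_\infty$ supported in
$\Gamma\cap\{r\ge R_0\}$.
\end{prop}

\begin{proof}
Assume first that $\cZ=\emptyset$. Let $R$ be large, and put $\ell_n:=R$,
$\ell_{k-1}:=\ell_k^{1/4}$, and
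\[
 \Omega_k:=\Gamma\cap\{r\le4R,\ d_k\ge\ell_{k+1}\},\qquad 0\le k<n .
\]
We show by induction on $k$ that, for $v$ supported in $\Omega_k$,
\begin{equation}\label{eq.Pk}
 c\,Q_k(v)\le\cE(v)+C\cF_{d_k^{3/4}}(v).
\end{equation}
For $k=0$ this is Lemma~\ref{lem.tube} for the partition of rank $0$.

Let $k\ge1$ and $\ell:=\ell_k$. Choose a smooth function $\Theta$ that equals
$0$ on $[0,1]$ and a right angle on $[2,\infty)$. With $\sigma$ running over
the partitions of rank $k$, put
\[
 J_\sigma:=\cos\Theta(|x^\sigma|/\ell),\qquad
 J_*:=\prod_\sigma\sin\Theta(|x^\sigma|/\ell).
\]
By Lemma~\ref{lem.tubes}(i), $J_*^2+\sum J_\sigma^2=1$ on $\Omega_k$. We
apply Lemma~\ref{lem.tube} to each non-zero $J_\sigma v$, and the induction
hypothesis to $J_*v$, which is supported in $\Omega_{k-1}$. Let
$\cT:=\sum_\sigma\cT_\sigma$. The set $T_\sigma\cap\Omega_k$ is contained in
$G_\sigma$, and $d_{k-1}=|x^\sigma|$ on it. Therefore
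\[
 Q_k(J_*v)+\cT(J_*v)\le CQ_{k-1}(J_*v).
\]
For every real vector field $Y$ we have $\sum_J|Y(Jv)|^2\ge|Yv|^2$, where $J$
runs over $J_*$ and the $J_\sigma$. So the left-hand sides of our estimates
add up to at least $c(Q_k(v)+\cT(v))$.

For the right-hand sides, the IMS formula gives
\[
 \sum_J\cE(Jv)=\cE(v)+\sum_J\||\nabla J|v\|^2\le\cE(v)+C\ell^{-1/2}\cT(v).
\]
The weights $\zeta$ and $d_{k-1}^{3/4}$ are at most $Cd_k^{3/4}$ wherever
they are used. On $T_\sigma\cap\Omega_k$ they are at most $C\ell^{3/4}$,
since $L\le C\ell^p$. The commutators $[\Delta,J]v$ are supported in these
sets, where
\[
 |[\Delta,J]v|\le C\ell^{-1}|\pa_\sigma v|+C\ell^{-2}|v| .
\]
Hence they also contribute at most $C\ell^{-1/2}\cT(v)$. For large $R$ these
errors are absorbed, and \eqref{eq.Pk} follows.

For $k=n-1$, \eqref{eq.Pk} is \eqref{eq.ext} for functions supported in
$\{R\le r\le4R\}$. Let $\sum_j\chi_j(r)^2=1$ be a dyadic partition of unity,
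with $\chi_j$ supported in $[R_j,4R_j]$ and $R_j=2^j$. We apply \eqref{eq.Pk}
to each $\chi_jv$ and sum. As before, the localization errors are at most
$CR_0^{-1/2}Q(v)$. This proves \eqref{eq.ext}.

If $\cZ\ne\emptyset$, only the step $k=n-1$ changes. For each $\sigma\in\cZ$
it produces the additional term $CR_j^{-3/2}\|\Pi^\sigma
J_\sigma\chi_jv\|^2$, with $\ell=R_j^{1/4}$. The difference
$J_\sigma\chi_j(r)-\chi_j(|y|)$ is $O(|z|/\ell)$, and it vanishes unless
$|y|\asymp R_j$. Therefore
\[
 \|\Pi^\sigma J_\sigma\chi_jv\|\le\|\chi_j(|y|)\Pi^\sigma v\|
 +C\ell^{-1}\|\ang z^{-1}v\|_{\{|y|\asymp R_j\}} .
\]
So the additional terms add up to at most $C\cP(v)+CR_0^{-1/2}Q(v)$.
\end{proof}

\subsection{Weighted estimates}
Let $\rho$ be smooth, positive and homogeneous of degree one on
$X^\pi\smallsetminus\{0\}$, and let $\pa_\rho:=\nabla\rho\cdot\nabla$. We
consider the following inequality, for all $v\in H^2$ with compact support in
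$\{r\ge R_0\}$:
\begin{multline}\label{eq.star}
 c\bigl(\|r^{-3/4}v\|^2+\|\pa_\rho v\|^2\bigr)\\
 \le\Re\ang{(\cH-E)v,\rho\pa_\rho v}+C\|r^{3/4}(\cH-E)v\|^2+C\cP(v).
\end{multline}
If Proposition~\ref{prop.ext} applies with $\Gamma=X^\pi$, then
\eqref{eq.star} holds with $\rho=r$. To see this, take $\lambda=E$, express
$\cE(v)$ by \eqref{eq.virial}, and estimate $\ang{(\cH-E)v,v}$ by
$\|r^{3/4}(\cH-E)v\|\,\|r^{-3/4}v\|$.

\begin{lemma}\label{lem.carleman}
Assume \eqref{eq.star}. There are $\ep_0>0$ and $C$ with the following
property. Let $u\in H^2$ have compact support in $\{r\ge R_0\}$. Let
$F=F(\rho)$ be smooth, with $F'\ge0$ and $|F^{(j)}|\le\ep_0\rho^{1/4-j}$,
$j=1,2,3$, on that support. Then
\[
 \|r^{-3/4}e^Fu\|^2\le C\|re^F(\cH-E)u\|^2+C\cP(e^Fu).
\]
\end{lemma}

\begin{proof}
With $v:=e^Fu$, $f:=e^F(\cH-E)u$ and $W:=|\nabla F|^2-\Delta F$, we have
\[
 (\cH-E)v=-2F'\pa_\rho v+Wv+f,\qquad |W|+r|\nabla W|\le C\ep_0r^{-3/2}.
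\]
Using $F'\ge0$ and integrating by parts in the term with $W$, we obtain
\[
 \Re\ang{(\cH-E)v,\rho\pa_\rho v}\le C\ep_0\|r^{-3/4}v\|^2
 +C\|rf\|\,\|\pa_\rho v\| .
\]
Also $\|r^{3/4}(\cH-E)v\|\le C\ep_0(\|\pa_\rho v\|+\|r^{-3/4}v\|)+C\|rf\|$.
We insert both bounds in \eqref{eq.star} and take $\ep_0$ small.
\end{proof}

\begin{cor}\label{cor.decay}
Assume \eqref{eq.star} with $\cP=0$. There are $\ep>0$ and a ball $B$ such
that every solution $u\in H^2_{\rm loc}$ of $\cH u=Eu$ with $r^{-1}u,\pa_\rho
u\in L^2(\{r\ge1\})$ satisfies
\[
 \|e^{\ep\ang x^{1/4}}u\|_{H^2}\le C\|u\|_B .
\]
In particular, $\ker(\cH-E)$ is a finite dimensional subspace of
$H^2_\infty$.
\end{cor}

\begin{proof}
Let $\chi$ be a smooth function that vanishes on $[0,1]$ and equals $1$ on
$[2,\infty)$. We apply Lemma~\ref{lem.carleman} to
$\chi(\rho/R_1)(1-\chi(\rho/R))u$, with $R_1$ large and fixed, and with
\[
 F=\ep_1\rho^{1/4}/(1+\tau\rho^{1/4}),\qquad\tau>0 .
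\]
This weight is bounded, and it satisfies the hypotheses for a small $\ep_1$
independent of $\tau$. The inner cutoff contributes at most $C\|u\|_B^2$. The
outer one contributes at most $C_\tau\int_{\rho\ge R}(|\pa_\rho
u|^2+r^{-2}|u|^2)$, which tends to $0$ as $R\to\infty$. Letting then
$\tau\to0$ and using interior estimates, we obtain the inequality. By
Rellich's compactness theorem, the unit ball of the kernel is compact.
\end{proof}

\subsection{Induction over subsystems}
We shall use the following standard form of the Mourre estimate for $N$-body
Hamiltonians, see \cite{FH1} and \cite[Section~4.5]{CFKS}. For every
$\lambda_0\in\RR$ and $\eta>0$ there is an open interval $J\ni\lambda_0$ such
that
\begin{equation}\label{eq.mourre}
 1_J(\cH)(-2\Delta+V^\pi)1_J(\cH)\ge-\eta\,1_J(\cH).
\end{equation}
Here $\lambda_0$ is allowed to be a threshold or an eigenvalue.

\begin{thm}\label{thm.tame}
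Every admissible partition $\pi$ is tame. If its rank is positive, it
satisfies \eqref{eq.star} with $\rho=r$ and $\cP=0$.
\end{thm}

\begin{proof}
By induction on the rank, all $\sigma<\pi$ are tame. Thus
Proposition~\ref{prop.ext} applies with $\Gamma=X^\pi$, $\cZ=\emptyset$ and
$K=1$. This gives \eqref{eq.star}, and Corollary~\ref{cor.decay} gives the
required properties of $\cN^\pi$. It remains to prove \eqref{eq.tame}. We
write $\cF:=\cF_{\ang x^{3/4}}$.

Consider first $\lambda$ close to $E$. We split $w$ by a quadratic partition
of unity into a compactly supported part and a part supported in $\{r\ge
R_0\}$. By \eqref{eq.ext} and interior estimates, there is a ball $B$ such
that
\begin{equation}\label{eq.glob}
 c\,Q(w)\le\cE(w)+C\cF(w)+C\|w\|_B^2,\qquad|\lambda-E|\le1 .
\end{equation}
Suppose that \eqref{eq.tame} fails on every neighborhood of $E$. Then there
are $\lambda_j\to E$ and $w_j\perp\cN^\pi$ with $Q(w_j)=1$ and
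$\cE(w_j)+j\cF(w_j)\le1/j$, where $\cF$ is taken at $\lambda_j$. By
\eqref{eq.glob},
\[
 c+(j-C)\cF(w_j)\le1/j+C\|w_j\|_B^2\le C' .
\]
So $\cF(w_j)\to0$, and $\|w_j\|_B$ is bounded away from zero for large $j$. A
subsequence converges in $H^1_{\rm loc}$, and weakly in $L^2_{-3/4}$, to a
solution $w\ne0$ of $\cH w=Ew$ with $Q(w)\le1$. By Corollary~\ref{cor.decay},
$w\in\cN^\pi\subset H^2_\infty$. Hence $\|w\|^2=\lim\ang{w,w_j}=0$, a
contradiction. So \eqref{eq.tame} holds for $|\lambda-E|\le\delta$, for some
$\delta>0$.

For the other values of $\lambda$ it is enough to prove
$c\|w\|^2\le\cE(w)+C\cF(w)$, since $Q(w)\le\|w\|_{H^1}^2=\cE(w)+(1-E)\|w\|^2$.
This is clear if $\lambda\ge E+\delta$ or if $\lambda\le\inf{\rm
spec}\,\cH-1$. The remaining $\lambda$ lie in a compact set on which
$E-\lambda\ge\delta$. We cover it by finitely many intervals as in
\eqref{eq.mourre}. Since $-2\Delta+V^\pi$ is $\cH$-bounded, we obtain,
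uniformly in these $\lambda$,
\[
 \ang{w,(-2\Delta+V^\pi)w}\ge-\tfrac\delta4\|w\|^2-C\|(\cH-\lambda)w\|^2 .
\]
The identity
\[
 \cE(w)=\ang{w,(-2\Delta+V^\pi)w}-\ang{w,(\cH-\lambda)w}+(E-\lambda)\|w\|^2
\]
now gives $\cE(w)\ge\frac\delta2\|w\|^2-C\cF(w)$.
\end{proof}

\section{Regularity of eigenfunctions}\label{sec.reg}

From now on $\pi$ is the partition with one cluster, so $X^\pi=\RR^{3N}$, and
$u$ is an eigenfunction of $\cH$ with eigenvalue $E$.

\subsection{Regularity in the case of charged channels}
We first relate the spaces $\cK^m_a$ to decay. Part (i) of the next
proposition is essentially contained in \cite{FS}.

\begin{prop}\label{prop.reg}
\begin{enumerate}[\rm(i)]
\item Let $\varphi=\ang x^t$ or $\varphi=e^{\ep\ang x^{1/4}}$, and assume
$\varphi u\in L^2$. Then $\ang x^{-a}\varphi\,r_S^{|\alpha|-a}\pa^\alpha u\in
L^2$ for all $\alpha$ and $0\le a<3/2$.
\item Let $u\in\cK^0_a$, $a\ge0$, and let $\sigma$ be a partition with
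$V^\sigma\ne0$. For every $\phi\in L^2_a(X^\sigma)$, the function
$y\mapsto\ang{\phi,u(\cdot,y)}$ is in $L^2_a(Y_\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\varphi u\in H^2$. On $\RR^3$, multiplication by $|x|^{-a}$ maps
$H^2$ to $L^2$ for $0\le a<3/2$. Applying this transversally to each
collision plane gives $\delta_S^{-a}\varphi u\in L^2$. Since
$\delta_S^{2+|\beta|}|\pa^\beta(V-E)|\le C_\beta$, rescaled interior
estimates give
\[
 \delta_S(x)^{|\alpha|}\|\pa^\alpha u\|_{B(x,\delta_S(x)/4)}
 \le C_\alpha\|u\|_{B(x,\delta_S(x)/2)} .
\]
Summing over a Whitney covering, we get
$\varphi\,\delta_S^{|\alpha|-a}\pa^\alpha u\in L^2$. Finally,
$c\,\delta_S/\ang x\le r_S\le C\delta_S$ by \eqref{eq.rS}.

(ii) Here $\dist(x,S)\le C|z|$, so $\ang y^a\ang z^{-a}u\in L^2$. The claim
follows from the Cauchy--Schwarz inequality in $z$.
\end{proof}

We can now prove the first result announced in the introduction.

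\begin{thm}\label{thm.main}
Assume that all channels of energy $E$ are charged. Then $\ker(\cH-E)$ is
finite dimensional, and its elements satisfy \eqref{eq.main}. In particular,
\[
 u\in\cK^m_a(\RR^{3N},r_S)\qquad\text{for all }m\text{ and all }a<3/2 .
\]
The assumption holds for every $E$ if $c_{AB}\ne0$ for all disjoint non-empty
sets $A,B\subset\{0,\ldots,N\}$.
\end{thm}

\begin{proof}
The assumption says that $\pi$ is admissible. Since $u\in H^2$,
Theorem~\ref{thm.tame} and Corollary~\ref{cor.decay} show that $e^{\ep\ang
x^{1/4}}u\in L^2$ and that the kernel is finite dimensional. Now apply
Proposition~\ref{prop.reg}(i) and decrease $\ep$. Negative values of $a$ are
included because $r_S$ is bounded.
\end{proof}

The range cannot be enlarged. For $Z>N-1$ the atom has a continuous, strictly
positive ground state \cite{RS}, and then $r_S^{-3/2}u$ is not even locally
square integrable.

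\subsection{Regularity in the case of neutral two-cluster channels}
We now assume only that the channels with at least three clusters are
charged. For $N=2$ this is no restriction. Every partition $\sigma<\pi$ is
then admissible, hence tame. Let $\cZ$ be the set of uncharged channels.

For $\sigma\in\cZ$ we have $Y_\sigma\simeq\RR^3$. We write $y=|y|\omega$ and
$V_\sigma:=V-V^\sigma$. Since $c_{AB}=0$, Taylor's formula gives
$|V_\sigma|\le C|z||y|^{-2}$ for $|z|\le c|y|$. For $|z|\ge c|y|$ we use
Hardy's inequality and $\cN^\sigma\subset H^2_\infty$. We obtain, for
$|y|\ge1$, $\phi\in\cN^\sigma$ and all $s$,
\begin{equation}\label{eq.dipole}
 \|\ang z^sV_\sigma\phi\|_{L^2(X^\sigma)}\le C|y|^{-2},\qquad
 \Pi^\sigma V_\sigma\Pi^\sigma=|y|^{-2}D_\sigma(\omega)+O(|y|^{-3}).
\end{equation}
Here $D_\sigma(\omega)$ is a Hermitian operator on $\cN^\sigma$ that depends
linearly on $\omega$. The \emph{dipole operator} $-\Delta_{S^2}+D_\sigma$
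acts on $L^2(S^2;\cN^\sigma)$ and has discrete spectrum. It goes back to
\cite{GD}, and effective inverse square potentials of this type are analyzed
at two-cluster thresholds in \cite{SW}. In the next theorem $E$ may be at the
same time a threshold with more clusters.

\begin{thm}\label{thm.neutral}
Assume that all channels of energy $E$ with at least three clusters are
charged. Then there is $\nu=\nu(u)\in(1,\infty]$ such that $u\in L^2_t$ if
and only if $t<\nu-1$. If $\nu<\infty$, then $\nu^2-1/4$ is an eigenvalue of
$-\Delta_{S^2}+D_\sigma$ for some $\sigma\in\cZ$. Moreover, for all $m$,
\[
 u\in\cK^m_a\ \text{ if }a<\min\{\nu-1,3/2\},\qquad
 u\notin\cK^0_a\ \text{ if }a\ge\nu-1 .
\]
\end{thm}

\begin{proof}
Let $g_\sigma:=\Pi^\sigma u$ and $\tilde u:=u-\sum_{\sigma\in\cZ}g_\sigma\in
H^2$. Suppose that $u\in L^2_t$ for some $t>-1$. We first show that $\tilde
u\in L^2_{t+1/4}$.

By \eqref{eq.dipole}, and by Hardy's inequality where $|y|\le1$,
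\[
 (\cH-E)\tilde u=-\sum_{\sigma\in\cZ}[V_\sigma,\Pi^\sigma]u\in L^2_{t+2}.
\]
For distinct $\sigma,\sigma'\in\cZ$ we have $|x|\le
C(|x^\sigma|+|x^{\sigma'}|)$. Hence $\Pi^\sigma\tilde
u=-\sum_{\sigma'\ne\sigma}\Pi^\sigma\Pi^{\sigma'}u$ lies in every $L^2_s$.
Proposition~\ref{prop.ext} applies with $\Gamma=\RR^{3N}$ and this set $\cZ$,
so \eqref{eq.star} holds with $\rho=r$. We apply Lemma~\ref{lem.carleman} to
$\tilde u$, cut off as in the proof of Corollary~\ref{cor.decay}, with
$e^F=(r/(1+\tau r))^{t+1}$. This weight is allowed once $R_1$ is large. Let
$\varphi(r)$ be the product of $e^F$ and the cutoffs. Uniformly in $R$ and
$\tau$,
\[
 |\varphi(r)-\varphi(|y|)|\le C\ang z^{1+|t|}\ang y^t .
\]
So $\cP(\varphi\tilde u)$ is bounded in terms of $\|\tilde u\|_{L^2_t}$ and
weighted norms of the functions $\Pi^\sigma\tilde u$. Letting $R\to\infty$
and then $\tau\to0$ proves that $\tilde u\in L^2_{t+1/4}$.

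Projecting the equation for $u$ gives $-\Delta_yg_\sigma+\Pi^\sigma V_\sigma
u=0$. We insert $u=g_\sigma+\tilde u+\sum_{\sigma'\ne\sigma}g_{\sigma'}$ and
use \eqref{eq.dipole}. On $\{|y|\ge1\}$ we obtain
\begin{equation}\label{eq.eff}
 (-\Delta_y+|y|^{-2}D_\sigma)g_\sigma\in L^2_{t+9/4}.
\end{equation}

Suppose now that $t_*:=\sup\{t\mid u\in L^2_t\}\ge0$ is finite, and put
$\nu:=t_*+1$. Choose $-1<t<t_*<t'\le t+1/4$ so close to $t_*$ that no
$s\in[t,t']$ other than $t_*$ makes $(s+1)^2-1/4$ an eigenvalue of one of the
dipole operators. Then \eqref{eq.eff} implies
\[
 g_\sigma-|y|^{-1/2-\nu}\Phi_\sigma(\omega)\in L^2_{t'}
 \quad\text{on }\{|y|\ge1\},
\]
where $\Phi_\sigma\in\ker(-\Delta_{S^2}+D_\sigma-\nu^2+1/4)$. This is the
simplest case of Kondratiev's expansion \cite{Kon}. Indeed, cut off
$g_\sigma$ near $|y|=1$ and write it as $|y|^{-1/2}G(\log|y|,\omega)$. On the
eigenspace of the dipole operator with eigenvalue $\mu$, the equation becomes
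$-G''+(\mu+1/4)G=f$. One then moves the contour of the Fourier--Laplace
transform from the weight $t+1$ to the weight $t'+1$.

Since $u\notin L^2_{t'}$, some $\Phi_\sigma$ is non-zero. Then
$g_\sigma\notin L^2_{t_*}$, so $u\notin L^2_{t_*}$, and in particular
$t_*>0$. The statements about $\cK^m_a$ follow from
Proposition~\ref{prop.reg}.
\end{proof}

\subsection{Regularity for atoms and ions}

\begin{thm}\label{thm.atoms}
Let $\cH$ be the atom with $N$ electrons and nuclear charge $Z>0$.
\begin{enumerate}[\rm(i)]
\item Assume that $Z\ne N-1$, or that $E$ is not an eigenvalue of the atom
with $N-1$ electrons. Then $E$ has finite multiplicity and \eqref{eq.main}
holds. In particular, $u\in\cK^m_a$ for all $m$ and all $a<3/2$.
\item In the remaining case Theorem~\ref{thm.neutral} applies. The operator
$D_\sigma(\omega)$ is the compression of $\omega\cdot(x_1+\cdots+x_{N-1})$ to
the eigenspace of the neutral atom. If all states in this eigenspace have the
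same parity, then $u\in\cK^m_a$ either exactly for $a<1/2$, or for all
$a<3/2$.
\end{enumerate}
\end{thm}

\begin{proof}
For an atom, $c_{AB}=0$ exactly when one of the two clusters consists of the
nucleus and $Z$ electrons. If $Z\notin\{1,\ldots,N-1\}$, then
Theorem~\ref{thm.main} applies. If $Z=N-1$, the uncharged partitions are
those that split off a single electron, and they are channels exactly when
$E$ is an eigenvalue of the neutral atom. This gives (i) for $Z=N-1$, and it
gives (ii). For the last assertion note that $D_\sigma=0$ in that case, so
$\nu\in\{3/2,5/2,\ldots\}\cup\{\infty\}$.

It remains to treat integers $1\le Z\le N-2$. We verify \eqref{eq.star}, with
$\cP=0$, for a function $\rho$ that ignores the motion of the inner electrons
once there are more than $Z$ of them. Corollary~\ref{cor.decay} and
Proposition~\ref{prop.reg} then finish the proof. For
$A\subset\{1,\ldots,N\}$, let $x_A$ be obtained from $x$ by setting $x_i=0$
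for $i\in A$, and let $\nabla_A$ be the gradient in the remaining variables.

\emph{Step 1: a cone.} For $c_1>0$ let
\[
 \Gamma:=\{x\mid |x-x_A|\ge c_1r\text{ whenever }|A|=Z+1\}.
\]
We claim that Proposition~\ref{prop.ext} applies to $\Gamma$, with
$\cZ=\emptyset$ and $K$ large. Let $(z,y)\in\Gamma$ and $K|z|<L(y)$. Since
$L\le Cr$, the cluster of the nucleus contains at most $Z$ electrons. So
$\sigma$ is admissible, hence tame. Assume that $\sigma$ is a channel. Its
other clusters are then single electrons, because a cluster of several
electrons has no eigenvalues. If the cluster of the nucleus has fewer than
$Z$ electrons, all $c_{AB}$ are non-zero. Otherwise there are at least two
free electrons, and each of them satisfies $|x_j|\ge c_1r/2$. Then $L(y)$ is
either the distance between two free electrons or at least $c_1r/2$. In both
cases $\sigma$ is $K$-charged at $y$.

\emph{Step 2: a convex function.} We use the averaged maximum of
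\cite{Graf,Yafaev}. Let $A$ run over $\emptyset$ and the sets with
$Z+1\le|A|\le N-1$, and let $\eta>0$ be small. Put $t_\emptyset:=1$. For
$A\ne\emptyset$, let $t_A$ be independent random variables with distribution
functions $\theta_A^8$. Here $\theta_A$ is smooth and non-decreasing, equal
to $0$ below $1+\eta^{N-|A|}$ and to $1$ above $1+2\eta^{N-|A|}$. The
function
\[
 M(s):=\mathbb E\max_At_As_A=s_\emptyset+\int_{s_\emptyset}^\infty
 \Bigl(1-\prod_{A\ne\emptyset}\theta_A(\tau/s_A)^8\Bigr)d\tau
\]
is convex and homogeneous of degree one, and it is smooth for
$s_\emptyset>0$, $s_A\ge0$. We evaluate $M$ and its derivatives $q_A:=\pa_AM$
and $M_{AB}:=\pa_A\pa_BM$ at $s_A=|x_A|^2$. Let $\rho:=M^{1/2}$ and
$G:=\rho^2/2$. Then $q_A\ge0$, $\sum q_A\ge1$, and
\[
 \rho\nabla\rho=\nabla G=\sum_Aq_Ax_A,\qquad
 \nabla^2G(\xi,\bar\xi)=\sum_Aq_A|\xi_A|^2+2\cM(\xi),
\]
where $\cM(\xi):=\sum M_{AB}(x_A\cdot\xi)(x_B\cdot\bar\xi)\ge0$.

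Let $A\ne\emptyset$ and $q_A(x)\ne0$. Then $A$ attains the maximum for some
value of $t$. Comparing with $\emptyset$ gives $|x_i|^2\le2\eta^{N-|A|}r^2$
for $i\in A$. Comparing with $A\cup\{j\}$ gives $|x_j|^2\ge
c\eta^{N-|A|-1}r^2$ for $j\notin A$; for $|A|=N-1$ this is immediate. Thus
$|x_i|\le C\eta^{1/2}|x_j|$. Since $|A|\ge Z+1$, we get, for small $\eta$,
\begin{equation}\label{eq.repulsive}
 -x_A\cdot\nabla V\ge\sum_{j\notin A}\Bigl(-\frac Z{|x_j|}
 +\sum_{i\in A}\frac{x_j\cdot(x_j-x_i)}{|x_j-x_i|^3}\Bigr)\ge\frac1{2r}.
\end{equation}

Next, $q_\emptyset=\psi^8$, where
$\psi:=\prod_{A\ne\emptyset}\theta_A(s_\emptyset/s_A)$. The function
$J:=\psi^4$ is smooth, homogeneous of degree zero, and supported in $\Gamma$
if $c_1$ is small. We have $M_{\emptyset\emptyset}\le Cr^{-2}\psi^7$, and the
Cauchy--Schwarz inequality for the Hessian of $M$ gives $|\nabla
q_\emptyset\cdot\xi|^2\le4M_{\emptyset\emptyset}\cM(\xi)$. Hence $|\nabla
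J\cdot\xi|^2\le Cr^{-2}\psi^{-1}\cM(\xi)$. Also $|\nabla J|^2\le
Cr^{-2}\psi^6$. We use the first bound where $\psi\ge r^{-1/4}$ and the
second elsewhere, and obtain
\begin{equation}\label{eq.edge}
 r^{3/2}|\nabla J\cdot\xi|^2\le Cr^{-1/4}\cM(\xi)+Cr^{-2}|\xi|^2 .
\end{equation}

\emph{Step 3: the commutator.} Let $v\in H^2$ have compact support in
$\{r\ge R_0\}$, and put $f:=(\cH-E)v$. Integration by parts gives
\begin{multline*}
 2\Re\ang{f,\nabla G\cdot\nabla v+\tfrac12(\Delta G)v}\\
 =\int2\nabla^2G(\nabla v,\nabla\bar v)
 -\bigl(\nabla G\cdot\nabla V+\tfrac12\Delta^2G\bigr)|v|^2 .
\end{multline*}
The terms with the factor $q_\emptyset=J^2$ add up to
\[
 \int J^2(2|\nabla v|^2+V|v|^2)=\cE(Jv)+\Re\ang{f,J^2v}+O(\|r^{-1}v\|^2).
\]
Together with \eqref{eq.repulsive}, this yields
\begin{multline*}
 2\Re\ang{f,\rho\pa_\rho v}\ge\cE(Jv)+\sum_{A\ne\emptyset}\int
 q_A\Bigl(2|\nabla_Av|^2+\frac{|v|^2}{2r}\Bigr)+4\int\cM(\nabla v)\\
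 -C\|r^{-1}v\|^2-C\|r^{3/4}f\|\,\|r^{-3/4}v\| .
\end{multline*}
By Step 1, \eqref{eq.ext} applies to $Jv$ with $\lambda=E$. Using
\eqref{eq.edge} and the interior estimate $\|r^{-1}\nabla v\|\le
C\|r^{-1}v\|+C\|f\|$, we get
\[
 \cE(Jv)\ge c\,Q(Jv)-C\|r^{3/4}f\|^2-CR_0^{-1/4}\int\cM(\nabla v)
 -C\|r^{-1}v\|^2 .
\]
Finally, $\sum q_A\ge1$ and $|\pa_\rho v|^2\le
C|\pa_r(Jv)|^2+C\sum_{A\ne\emptyset}q_A|\nabla_Av|^2$. So the positive terms
dominate $c(\|r^{-3/4}v\|^2+\|\pa_\rho v\|^2)$, and \eqref{eq.star} follows
for large $R_0$.
\end{proof}

\section{Failure of the conjecture for general couplings}\label{sec.counter}

We now show that exponents $\nu$ arbitrarily close to $1$ occur. A heavy
composite particle will move in the field of a neutral core that has a
permanent dipole moment. One coupling constant is then tuned to produce an
eigenfunction exactly at the threshold.

\begin{thm}\label{thm.counter}
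For every $a>0$ there are $N$ and real constants $c_{ij}$ such that $\cH$ has
an eigenfunction $u\notin\cK^0_a(\RR^{3N},r_S)$.
\end{thm}

The proof occupies the rest of this section. We fix $\nu\in(1,3/2)$ with
$\nu-1\le a$, and put $\mu:=\nu^2-1/4<2$. Here $y=r\omega$ denotes a point of
$\RR^3$.

\subsection{A model operator}
Let $h:=-\Delta-2/|x|$ on $\RR^3$ and $k(x,y):=|x-y|^{-1}-|y|^{-1}$. The
expectation of $k(\cdot,y)$ in the ground state $1s$ of $h$ is $-W(y)$, where
\[
 W(y):=(1+1/r)e^{-2r}.
\]
On antisymmetric functions of $(x_1,x_2)$, the operator $h_1+h_2$ has the
isolated lowest eigenvalue $-5/4$. Its eigenspace $\cG$ is spanned by
$1s\wedge2s$ and $1s\wedge2p_j$, $j=0,\pm1$. Let $U_0(y)$ and $D(\omega)$ be
the compressions to $\cG$ of $k(x_1,y)+k(x_2,y)$ and of
$\omega\cdot(x_1+x_2)$. Then $U_0\ge-2/r$, $|U_0|\le C/r$, and
$U_0=r^{-2}D+O(r^{-3})$.

We consider only $\cG$-valued functions whose total angular momentum about
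the third axis is $2$. Since $\cG$ carries angular momentum at most $1$, the
lowest eigenvalue of $-\Delta_{S^2}$ on this sector is $2$. The expectation
of $D(\omega)$ in $1s\wedge(2s+2p_0)$ is a non-zero multiple of $\omega_3$.
So the lowest eigenvalue of $-\Delta_{S^2}+\kappa D$ on the sector tends to
$-\infty$ as $\kappa\to\infty$. We fix $\kappa>0$ for which it equals $\mu$.
By Hardy's inequality,
\[
 \mathfrak q(g):=\|\nabla g\|^2+\kappa\ang{g,r^{-2}Dg}
 \ge\|\pa_rg\|^2+\mu\|g/r\|^2\ge\nu^2\|g/r\|^2 .
\]
Let $\beta_0>0$ be the infimum of $\mathfrak q(g)/\int W|g|^2$ over the
non-zero $g\in\dot H^1$ in the sector.

\begin{lemma}\label{lem.min}
If $g$ attains the infimum $\beta_0$, then the sector contains an
eigenfunction $\Phi$ of $-\Delta_{S^2}+\kappa D$ with eigenvalue $\mu$ such
that $\ang{g,Wr^{\nu-1/2}\Phi}\ne0$.
\end{lemma}

\begin{proof}
Expand $g=\sum f_j(r)\Phi_j(\omega)$ in eigenfunctions with eigenvalues
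$\mu_j\ge\mu$. Then $\mathfrak q(g)-\beta_0\int W|g|^2=0$ is a sum of terms,
the $j$-th of which is at least $(\mu_j-\mu)\|f_j/r\|^2$. So $f_j=0$ unless
$\mu_j=\mu$. In that case the real and imaginary parts of $f_j$, and their
absolute values, are null vectors of a non-negative radial form. They
therefore solve a second order differential equation. Hence each of the two
parts either vanishes identically or has no zero.
\end{proof}

Choose $\delta>0$ with $\nu^2-\delta>1$, and then $R$ such that $\kappa
U_0\ge r^{-2}(\kappa D-\delta)$ for $r\ge R$. Choose $\gamma>0$ such that
$\kappa U_0+\gamma W\ge0$ for $r\le R$, and put
\[
 U_\ep(y):=\ep^{-2}(\kappa U_0+\gamma W)(y/\ep),\qquad0<\ep\le1/2 .
\]
Then $|U_\ep|\le Cr^{-2}$ and $|U_\ep-\kappa r^{-2}D|\le C\ep r^{-3}$. On each
sphere, $-\Delta_{S^2}+r^2U_\ep\ge\mu-\delta$. So the form of
$-\Delta+U_\ep$ is at least $(\nu^2-\delta)\|g/r\|^2$, and it is also at
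least $\|\nabla g\|^2-C\|g/r\|^2$. A convex combination of these bounds
gives, uniformly in $\ep$,
\begin{equation}\label{eq.model}
 \|\nabla g\|^2+\ang{g,U_\ep g}\ge c\|\nabla g\|^2+\|g/r\|^2 .
\end{equation}

\subsection{The Hamiltonian}
We use parameters $\ep$, $M$, $\Lambda$, chosen in this order, and
$\beta\in[0,\beta_0+1]$. Let $N:=M+4$ and
$(\kappa_1,\ldots,\kappa_4):=(\kappa/\ep,\kappa/\ep,-\gamma/\ep,\beta)$. The
non-zero couplings are among
\begin{gather*}
 c_{01}=c_{02}=c_{03}=-2/\ep,\qquad c_{04}=-2,\qquad
 c_{ij}=-\Lambda\quad(5\le i<j\le N),\\
 c_{iN}=\kappa_i/M\quad(1\le i\le4),\qquad
 c_{0N}=-(\kappa_1+\cdots+\kappa_4)/M .
\end{gather*}
We restrict $\cH$ to the reducing subspace of functions that are
antisymmetric in $x_1,x_2$ and have total angular momentum $2$ about the
third axis.

Let $\sigma$ have the clusters $\{0,\ldots,4\}$ and $\{5,\ldots,N\}$. Any two
parts of the second cluster attract each other with a Coulomb force. By the
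HVZ theorem and Zhislin's argument, its internal Hamiltonian therefore has an
isolated lowest eigenvalue. The ground state is unique, hence rotation
invariant, and it decays exponentially; see \cite[Chapter~XIII]{RS}. Its size
scales as $\Lambda^{-1}$ and the spectral gap as $\Lambda^2$.

Let $E$ be the lowest eigenvalue of $\cH^\sigma$ on functions antisymmetric
in $x_1,x_2$, and let $\Pi$ be the corresponding projection. Its range is
identified with $\cG$ by scaling. For large $\Lambda$ we have
$\cH_0:=\cH^\sigma-E\ge\frac12(1-\Pi)$ on these functions. Let $y$ be the
center of mass of the second cluster and $\xi:=x_N-y$. Then
\[
 M(\cH-E)=-\Delta_y+M\cH_0+I,\qquad
 I:=\sum_{i=1}^4\kappa_i\,k(x_i,y+\xi).
\]
Only $I$ depends on $\beta$. Hardy's inequality in $y$ gives $\|Iu\|\le
C_\ep\|\nabla_yu\|$, where $C_\ep$ denotes constants that depend on $\ep$ but
not on $M$, $\Lambda$ or $\beta$.

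We have $\Pi I\Pi=\varrho*(U_\ep-\beta W)$, where $\varrho$ is the radial
probability distribution of $\xi$ in the ground state. By Newton's theorem,
\[
 0\le r^{-1}-\varrho*r^{-1}\le r^{-1}\varrho(\{|\xi|>r\})
 \le C_Mr^{-1}e^{-c_M\Lambda r}.
\]
Each matrix element of $U_\ep-\beta W$ is the potential of a point charge at
$0$ and of a bounded, exponentially decaying density. Given $\ep$ and $M$, we
can thus choose $\Lambda$ so large that
\begin{equation}\label{eq.newton}
 |\Pi I\Pi-U_\ep+\beta W|\le\ep\min\{r^{-2},r^{-3}\}.
\end{equation}
We take $M=M(\ep)$ so large that $C_\ep M^{-1/2}\le\ep$ for the finitely many
constants $C_\ep$ that appear below.

\subsection{A threshold eigenfunction}
Let $q_\beta$ be the form of $M(\cH-E)$, and put
\[
 \|u\|_*^2:=\|\nabla_yu\|^2+M\ang{u,\cH_0u},\qquad g:=\Pi u,\qquad
 u^\perp:=u-g .
\]
Then $\|u^\perp\|\le(2/M)^{1/2}\|u\|_*$, and so
\[
 |\ang{u,Iu}-\ang{g,Ig}|\le C_\ep\|u^\perp\|\,\|\nabla_yu\|
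 \le C\ep\|u\|_*^2 .
\]
Hence $q_\beta$ extends to a bounded form on the completion of the form
domain in the norm $\|\cdot\|_*$. By \eqref{eq.model} and \eqref{eq.newton},
for small $\ep$ and with $c$ independent of $\ep$,
\begin{equation}\label{eq.lower}
 q_\beta(u)\ge c\|u\|_*^2+\|\ang y^{-1}u\|^2-\beta\int W|g|^2 .
\end{equation}
The infimum of $q_\beta$ on $\{\|u\|_*=1\}$ is continuous in $\beta$ and
positive at $\beta=0$. For a fixed $g\in
C_c^\infty(\RR^3\smallsetminus\{0\};\cG)$ in the sector,
$q_\beta(g)\to\mathfrak q(g)-\beta\int W|g|^2$ as $\ep\to0$. So for small
$\ep$ the infimum has a first zero $\beta_\ep$, and
$\limsup_{\ep\to0}\beta_\ep\le\beta_0$. We now set $\beta=\beta_\ep$.

Along a minimizing sequence, $\int W|g|^2$ is bounded away from zero by
\eqref{eq.lower}. The embedding $\dot H^1(\RR^3)\to L^2(W\,dy)$ is compact,
so the sequence has a non-zero weak limit point $u_\ep$. Since $q_\beta\ge0$,
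the Cauchy--Schwarz inequality gives $q_\beta(u_\ep,\cdot)=0$. We normalize
$\|u_\ep\|_*=1$. Then $\int W|g_\ep|^2\ge c$, again by \eqref{eq.lower}.

Let $\varphi:=\min\{\ang y,T\}$. Testing the equation with $\varphi^2u_\ep$
gives
\[
 q_\beta(\varphi u_\ep)=\||\nabla\varphi|u_\ep\|^2
 \le\|\ang y^{-1}\varphi u_\ep\|^2 .
\]
By \eqref{eq.lower}, $c\|\varphi u_\ep\|_*^2\le\beta\int W\ang
y^2|g_\ep|^2\le C$. Letting $T\to\infty$ and using Hardy's inequality, we
obtain
\begin{equation}\label{eq.bounds}
 \|u_\ep\|\le C,\qquad\|\ang yu_\ep^\perp\|\le CM^{-1/2}.
\end{equation}
In particular $u_\ep\in H^1(\RR^{3N})$, so it is an eigenfunction of $\cH$
with eigenvalue $E$.

\subsection{Slow decay}
Let $\psi$ be a smooth, compactly supported, $\cG$-valued function in the
sector, with $|\psi|\le r^{\nu-1/2}$ and $\psi=0$ for $r\le t$. We have
\[
 0=q_\beta(u_\ep,\psi)=\ang{g_\ep,(-\Delta+\Pi I\Pi)\psi}
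 +\ang{u_\ep^\perp,I\psi}.
\]
If $\phi$ is bounded and decays exponentially, then $\|k(\cdot,y)\phi\|^2\le
C\min\{r^{-2},r^{-4}\}$, which is an integrable function of $y$. Since
$|\psi|\le\ang y$, it follows that $\|\ang y^{-1}I\psi\|\le C_\ep$. By
\eqref{eq.bounds}, the last term above is therefore $O(\ep)$. By
\eqref{eq.newton}, and since $r^{\nu-7/2}$ is square integrable on $\{r\ge
t\}$, we conclude that
\begin{equation}\label{eq.approx}
 |\ang{g_\ep,(-\Delta+\kappa r^{-2}D-\beta_\ep W)\psi}|\le C_t\,\ep ,
\end{equation}
with $C_t$ independent of $\psi$.

Along a sequence $\ep\to0$ we have $\beta_\ep\to\beta_\infty\le\beta_0$, and
$g_\ep$ converges weakly in $H^1$ to some $g\ne0$. By \eqref{eq.approx} and
the density of $C_c^\infty(\RR^3\smallsetminus\{0\})$ in $H^1$, we have
$\mathfrak q(g)=\beta_\infty\int W|g|^2$. So $\beta_\infty=\beta_0$ and $g$
is a minimizer. Let $\Phi$ be as in Lemma~\ref{lem.min}, normalized so that
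$|\Phi|\le1$.

\begin{proof}[End of the proof of Theorem~\ref{thm.counter}]
Suppose that $u_\ep\in\cK^0_a$ for all $\ep$ in this sequence. Then $g_\ep\in
L^2_{\nu-1}$ by Proposition~\ref{prop.reg}(ii). With a cutoff $0\le\chi\le1$
as in the proof of Corollary~\ref{cor.decay}, we insert
\[
 \psi=\chi(r/t)\bigl(1-\chi(r/T)\bigr)\,r^{\nu-1/2}\Phi
\]
in \eqref{eq.approx}. The operator $-\Delta+\kappa r^{-2}D$ annihilates
$r^{\nu-1/2}\Phi$. The commutator with the outer cutoff contributes at most
$C\|r^{\nu-1}g_\ep\|_{\{r\ge T\}}$. The commutator with the inner cutoff
contributes at most $Ct^{\nu-1}\|g_\ep\|\le Ct^{\nu-1}$. We let $T\to\infty$,
then $\ep\to0$, and finally $t\to0$. This gives
$\beta_0\ang{g,Wr^{\nu-1/2}\Phi}=0$, which contradicts the choice of $\Phi$.
Hence $u_\ep\notin\cK^0_a$ for some $\ep$.
\end{proof}

\end{document}
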